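# Beyond Grozman's theorem: invariant operators parametrized by curves of large genus

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Grozman's theorem, in its global version due to Iohara and Mathieu, and in the classifications of Feigin–Fuchs and Bouarroudj, the weights of the invariant operators between tensor density modules form a finite union of affine subspaces. We show that no such list exists in higher arity, even if rational parametrizations are allowed. For every large $m$, the set of weights admitting an invariant $m$-linear operator of order $\binom m2+1$ has an irreducible component which is a curve of genus at least $c\,m^2/(\log m)^5$. A component of genus two already occurs for $m=4$.

**Contents.** 0. Introduction. 1. Equivariant maps and coinvariants. 2. The points at infinity of $\mathfrak z(m,d)$. 3. The plane curve $F=0$. 4. Poles and zeroes of $E$. 5. Lower bound for the genus. 6. Conclusion. A. Complete expression for $E$ when $m=4$.

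## 0. Introduction

This introduction has three parts. We recall the classification problem and the cases already solved, then state the result, and finally outline its proof.

### 0.1. The known classifications:

Let $\mathbf W$ be the Lie algebra of polynomial vector fields on the complex affine line. It acts on the tensor density module $\Omega^\delta=\mathbb C[z](dz)^\delta$ by
$$g\tfrac{d}{dz}\cdot f(dz)^\delta=(gf'+\delta g'f)(dz)^\delta .$$
A problem going back to Feigin, Fuchs and Kirillov (see [Ki], [DMS, §3]) asks for an explicit description of all $\mathbf W$-equivariant multilinear maps
$$\pi:\Omega^{\delta_1}\times\dots\times\Omega^{\delta_m}\to\Omega^\gamma .$$
A non-zero map of this kind is a differential operator of order $d=\gamma-\sum\delta_i$. It therefore defines an invariant operator on every curve, in particular on the circle.

Denote by $\mathfrak z(m,d)\subset\mathbb C^m$ the set of all $(\delta_1,\dots,\delta_m)$ for which a non-zero $\pi$ of order $d$ exists. Any classification must first describe these algebraic sets. The following cases are known.

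- For $m=2$, Grozman [G] finds the whole plane for $d\le1$, three lines for $d=2$, four points for $d=3$, and nothing else.
- Iohara and Mathieu [IM] treat bilinear maps on the circle without assuming locality. The analogous set for their germs consists of two planes, six lines and five points.
- For $m=3$, the weights in Bouarroudj's list [B] again form finitely many affine subspaces.
- For every $m$, Feigin and Fuchs [FF2] classify the skew-symmetric operators. The common weight is either arbitrary or a root of an explicit quadratic equation.

Recently Dotsenko, Mashurov and Sartayev [DMS] characterized the symbols of invariant operators by a vanishing condition, and determined all invariant operations on vector fields. I am not aware of any earlier example of a non-linear component of a set $\mathfrak z(m,d)$.

### 0.2. The result of this paper:

Set $d_m=\binom m2+1$. The word *genus* always means geometric genus.

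**Theorem.** *(i) There is a constant $c>0$ such that, for every sufficiently large $m$, some irreducible component of $\mathfrak z(m,d_m)$ is a curve of genus at least $c\,m^2/(\log m)^5$.*

*(ii) The points $(\lambda,\lambda,\lambda,\mu)$ satisfying*
$$(30\lambda^2+33\lambda+7)(2\mu+3\lambda+6)^2=(\lambda+1)(30\lambda^3+147\lambda^2+180\lambda+28)$$
*form an irreducible component of $\mathfrak z(4,7)$ of genus two.*

These curves are components in the full space $\mathbb C^m$, with no symmetry or equality of weights imposed. The theorem does not determine all of $\mathfrak z(m,d)$. It shows that the general problem has no answer of Grozman's type, that is, no finite list of families depending rationally on free parameters. We also prove that almost all operators in these families are primitive, and that almost all their algebraic weights have large degree.

### 0.3. Outline of the proofs:

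The argument has three parts.

Part 1 controls $\mathfrak z(m,d_m)$ at infinity, see Theorem 1. It uses the large weight limit of [FF1], a relation independent of the weights, and the Cayley–Bacharach theorem.

Part 2 constructs a plane curve $F=0$ whose non-rational components are components of $\mathfrak z(m,d_m)$, see Theorem 2. As in [FF2], exterior powers of $\Omega^\lambda$ are viewed as quotients of Fock modules.

Part 3 bounds the genus from below, see Theorem 3. This is the main difficulty, since we know neither the factorization of $F$ nor its singularities. After an algebraic change of coordinates of bounded degree, the curve passes through a positive proportion of the lattice points of a square of side $m$. Its degree, however, is only $O(m\log m)$. It must therefore have many inflection points, and this forces a large genus.

The polynomial $F$ is the numerator of a coefficient of a conformal block, and Part 3 borrows several ideas. The integral representation is that of Dotsenko and Fateev [DF]. Its evaluation by Kadell's formula is familiar from work on the AGT correspondence, see [AFLT]. The location of the poles and zeroes is suggested by Zamolodchikov's recursion [Z]. Here one must also prove that the poles survive at our particular parameters, which is done by a positivity argument. Counting lattice points on convex arcs goes back to Jarník [J].

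## 1. Equivariant maps and coinvariants

Set $L_n=z^{n+1}\frac d{dz}$, and let $\mathbf W_+$ be the span of the $L_n$ with $n\ge1$. Identify $\Omega^{\delta_1}\otimes\dots\otimes\Omega^{\delta_m}$ with $M=\mathbb C[z_1,\dots,z_m]$, graded by the degree. The action is
$$L_n=\sum_i\big(z_i^{n+1}\partial_i+(n+1)\delta_iz_i^n\big).$$
The next lemma is classical, see [Ki] or [DMS, §3].

**Lemma 1.** *Evaluation at $z=0$ identifies the equivariant maps of order $d$ with the linear forms on $M_d$ which vanish on $L_nM_{d-n}$ for all $n\ge1$.*

Thus $\mathfrak z(m,d)$ is given by a rank condition. It is Zariski closed and defined over $\mathbb Q$.

**Lemma 2.** *Let $c_1,\dots,c_r$ have positive real parts. The polynomials $\sum_i c_iy_i^n$, $1\le n\le r$, form a regular sequence in $\mathbb C[y_1,\dots,y_r]$. The quotient vanishes in degrees greater than $\binom r2$.*

*Proof.* Consider a common zero. By the Vandermonde determinant, $\sum_{y_i=a}c_i=0$ for every $a\ne0$. Hence the zero is the origin, and the sequence is regular. The quotient has Hilbert series $\prod_{n\le r}(1-t^n)/(1-t)$. ∎

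## 2. The points at infinity of $\mathfrak z(m,d)$

Let $m\geq2$. A non-zero vector $c\in\mathbb C^m$ defines a point $[c]$ of the hyperplane at infinity of $\mathbb P^m\supset\mathbb C^m$. Set $Q_n=\sum_ic_iz_i^n$ and $U(w)=\prod_i(w-z_i)$. Since $U(z_i)=0$, the ideal $I=(Q_1,\dots,Q_m)$ contains every $Q_n$ with $n\ge1$.

### 2.1. A relation independent of the weights

Define
$$\xi(w)=\int_0^w tU(t)\,dt,\qquad \theta=\sum_i\xi(z_i)\partial_i,\qquad R(f)=\theta(f)+(\operatorname{div}\theta)f .$$
The operator $R$ has degree $m+1$.

**Lemma 3.** *For all weights we have $R(M)\subset\mathbf W_+M$. For all $c$ we have $\theta(I)\subset I$.*

*Proof.* Write $\xi(w)=\sum_{n\ge1}a_nw^{n+1}$ with $a_n\in M$. Then
$$\sum_nL_n(a_nf)=\sum_i\partial_i\big(\xi(z_i)f\big)+\sum_i(\delta_i-1)\xi'(z_i)f=R(f),$$
because $\xi'(z_i)=z_iU(z_i)=0$. Moreover $\theta(Q_l)=l\sum_na_nQ_{l+n}$. ∎

### 2.2. A necessary condition

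We use the following case of the Cayley–Bacharach theorem [EGH, Theorem CB7]. Let $\Gamma\subset\mathbb P^r$ be a zero-dimensional complete intersection of hypersurfaces of degrees $b_1,\dots,b_r$. Then every proper closed subscheme of $\Gamma$ imposes independent conditions on the forms of degree $\sum b_i-r-1$.

Let $\Gamma_c\subset\mathbb P^{m-1}$ be the scheme $Q_1=\dots=Q_{m-1}=0$. If $\Re c_i>0$ for all $i<m$, Lemma 2 shows that $z_m$ does not vanish on $\Gamma_c$. So $\Gamma_c$ is finite, and we normalize its points by $z_m=1$.

**Lemma 4.** *Assume that $\Re c_i>0$ for all $i<m$ and that $[c]$ lies in the closure of $\mathfrak z(m,d)$. Then $d\le d_m$. If $d=d_m$, every point of $\Gamma_c$ has all its coordinates in $\{0,1\}$.*

*Proof. First step:* Choose $\delta^{(l)}\in\mathfrak z(m,d)$ and $\varepsilon_l\to0$ with $\varepsilon_l\delta^{(l)}\to c$. For each $l$, choose a linear form of norm one as in Lemma 1, and let $\varphi$ be the limit of a subsequence. Since $\varepsilon_lL_n\to(n+1)Q_n$, the form $\varphi$ vanishes on $I_d$. By Lemma 3, it also vanishes on the image of $R$. Setting $A=M/I$, we obtain
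$$R(A_{d-m-1})\ne A_d.\tag{1}$$

Let $\Gamma'\subset\Gamma_c$ be defined by $I$. At a point of $\Gamma'$ we have $\sum_{z_i=a}c_i=0$ for each $a\neq0$. Hence all its coordinates are $0$ or $z_m=1$. It is thus enough to contradict (1) in two cases: when $d>d_m$, and when $d=d_m$ and $\Gamma'\ne\Gamma_c$.

*Second step:* Set $\tilde A=A[z_m^{-1}]$ and $B=M/(Q_1,\dots,Q_{m-1})$. By Lemma 2, $B$ is free over $\mathbb C[z_m]$ with generators of degree at most $\binom{m-1}2=d_m-m$. So $B_e=B[z_m^{-1}]_e$ for $e\ge d_m-m$. Since $A_d=B_d/Q_mB_{d-m}$, it follows that $A_d=\tilde A_d$.

The map $A_{d-m-1}\to\tilde A_{d-m-1}$ is onto. For $d>d_m$, this follows from the same description of $B$. For $d=d_m$, we have $d-m-1=\binom m2-m$, and it follows from the Cayley–Bacharach theorem.

By Lemma 3, $R$ acts on $\tilde A$. It remains to prove that $R(\tilde A_{d-m-1})=\tilde A_d$.

*Third step:* The graded algebra $\tilde A$ is a product indexed by the points of $\Gamma'$. Derivations kill idempotents, so $R$ preserves each factor. Fix a point, and let $J$ be the set of indices $i<m$ at which its coordinate is $1$. Use the coordinates $x=z_m$ and, for $i<m$,
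$$y_i=z_i-x\quad(i\in J),\qquad y_i=z_i\quad(i\notin J).$$
The ideal $\mathfrak n=(y_1,\dots,y_{m-1})$ is nilpotent in the corresponding factor.

Given $n\ge1$, choose $g\in\mathbb C[x^{\pm1}][w]$ which agrees to high order with $w^n$ at $w=0$ and with $(w-x)^n$ at $w=x$. Since $g(0)=0$, we have $\sum_{i\le m} c_ig(z_i)=0$. This reads $\sum_{i<m}c_iy_i^n=0$. By Lemma 2, the monomial $y^b$ vanishes in our factor whenever $|b|>\binom{m-1}2$.

The integral defining $\xi$ shows that, in the polynomial ring,
$$\theta(y_i)\in\mathfrak n^2,\qquad \theta(x)\equiv\omega x^{m+2}\bmod\mathfrak n,\qquad \omega=\int_0^1t^{m-|J|}(t-1)^{|J|+1}dt\ne0 .$$
Hence $\operatorname{div}\theta\equiv(m+2)\omega x^{m+1}$ modulo $\mathfrak n$. For $a+|b|=d-m-1$ we get
$$R(x^ay^b)\equiv\omega\,(d+1-|b|)\,x^{a+m+1}y^b\mod\mathfrak n^{|b|+1}.$$
The coefficient is non-zero for $|b|\le\binom{m-1}2$. Descending induction on $|b|$ proves the surjectivity, which contradicts (1). ∎

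**Theorem 1.** *Let $1\le j\le m-2$ and $c^0=(1,\dots,1,-j)$. Every irreducible component of $\mathfrak z(m,d_m)$ whose closure contains $[c^0]$ is a curve.*

*Proof.* For each $j$-element subset $J$ of $\{1,\dots,m-1\}$, the characteristic vector of $J\cup\{m\}$ is a point of $\Gamma_{c^0}$. It is an isolated solution of $m-1$ equations in $m-1$ unknowns. So $\Gamma_c$ has a point near it whenever $c$ is near $c^0$.

Suppose in addition that $[c]$ is in the closure of $\mathfrak z(m,d_m)$. By Lemma 4, the nearby point is the characteristic vector itself. Thus $c_m+\sum_{i\in J}c_i=0$ for every $J$. As $1\le j\le m-2$, this forces $[c]=[c^0]$.

Hence $[c^0]$ is isolated among the points at infinity of $\mathfrak z(m,d_m)$. The points at infinity of a component of dimension $r$ form a set of pure dimension $r-1$, so $r=1$. ∎

## 3. The plane curve $F=0$

From now on set $k=m-1$ and $\rho=\lambda-\frac12$.

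### 3.1. Fock modules

Let $\Lambda=\mathbb C[p_1,p_2,\dots]$ be the graded algebra of symmetric functions, and let $e_j\in\Lambda_j$ be the elementary symmetric functions. For a parameter $K\in\mathbb C$ and $n\ge1$, set
$$L_n=\sum_{j\ge1}jp_{j+n}\frac{\partial}{\partial p_j}+\frac12\sum_{i=1}^{n-1}p_ip_{n-i}+\big(K+(n+1)\rho\big)p_n.\tag{2}$$

Suppose that $K$ is a positive integer, and let $V=\prod_{i<j\le K}(z_i-z_j)$. Direct differentiation shows that $f\mapsto Vf(z_1,\dots,z_K)$ intertwines (2) with the action on $(\Omega^\lambda)^{\otimes K}$. This map is injective in degrees at most $K$. By polynomiality in $K$, formula (2) defines a $\mathbf W_+$-module for every $K$.

For a partition $\tau$, set $L_\tau=L_{\tau_1}L_{\tau_2}\cdots$. Let $\Delta(K,\lambda)$ be the determinant of the family $(L_\tau1)_{|\tau|\le m}$ in the basis $(p_\tau)$. The leading terms of (2) show that $\Delta$ is monic in $K$, and that its leading coefficient in $\lambda$ is a non-zero constant. If $\Delta\ne0$, then $\Lambda$ is freely generated by $1$ over $U(\mathbf W_+)$ in degrees at most $m$.

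In that case, for any $\mu,\nu\in\mathbb C$, there is a unique linear form $v$ on $\Lambda_{\le m}$ with $v(1)=1$ and
$$v(L_nf)=\big(j+n-\nu-(n+1)\mu\big)v(f)\qquad(f\in\Lambda_j,\ j+n\le m).\tag{3}$$
These conditions are consistent, because the coefficients in (3) are those of the action of $\mathbf W_+$ on the vectors $z^{j-\nu-1}(dz)^{1-\mu}$.

Set $\mathcal E(K,\lambda,\mu,\nu)=v(e_m)$. The product $\Delta\mathcal E$ is a polynomial, of degree at most $m$ in $\mu$. Finally write
$$E(\lambda,\mu)=\mathcal E(k,\lambda,\mu,m)=\frac{F(\lambda,\mu)}{D(\lambda)},$$
where $F$ and $D$ are coprime polynomials with rational coefficients.

### 3.2. The components of the curve

**Lemma 5.** *The polynomial $F$ is divisible by $\mu$. Its total degree is $\deg D$, and its form of top degree is proportional to*
$$\lambda^{\deg D-m}\,\mu(\mu+\lambda)\cdots(\mu+k\lambda).$$
*On the curve $F=0$ we have $\mu=O(\lambda)$ as $\lambda\to\infty$.*

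*Proof.* If $\mu=0$ and $\nu=m$, then (3) shows that $v$ vanishes on $\Lambda_m$.

Now put $\mu=t\lambda$ and let $\lambda\to\infty$. Then $L_n/\lambda\to(n+1)p_n$, so $v$ tends to the character $p_n\mapsto-t$. Hence $E(\lambda,t\lambda)\to\binom{-t}{m}$. Both sides are polynomials of degree at most $m$ in $t$, and the limit has degree exactly $m$. The remaining assertions follow. ∎

**Theorem 2.** *Let $C$ be an irreducible component of positive genus of the curve $F=0$. Its image under $(\lambda,\mu)\mapsto(\lambda,\dots,\lambda,\mu)$ is an irreducible component of $\mathfrak z(m,d_m)$. The closure of this image contains a point $[1,\dots,1,-j]$ with $1\le j\le m-2$.*

*Proof. First step:* At all but finitely many points of $C$, we have $\Delta(k,\lambda)\ne0$ and $v(e_m)=0$, where $K=k$ and $\nu=m$. The kernel of the restriction of $\Lambda_{\le m}$ to $k$ variables is $\mathbb Ce_m$. So $v$ is defined on the symmetric polynomials in $z_1,\dots,z_k$ of degree at most $m$.

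Note that $d_m=\binom k2+m$. Define a linear form on $M_{d_m}$ by
$$\varphi\big(g(z_1,\dots,z_k)\,z_m^a\big)=v\big(\operatorname{Alt}(g)/V\big),$$
where $\operatorname{Alt}$ is the antisymmetrization. It is non-zero on $Vz_m^m$.

Let $gz_m^a$ have degree $d_m-n$. Then $f=\operatorname{Alt}(g)/V$ is zero or has degree $m-a-n$. By (3),
$$\varphi\big(L_n(gz_m^a)\big)=v(L_nf)+\big(a+(n+1)\mu\big)v(f)=0 .$$
By Lemma 1 and closedness, the image of $C$ lies in $\mathfrak z(m,d_m)$.

*Second step:* Let $G$ be the equation of $C$. Since $C$ is not rational, $\deg_\mu G\ge2$. By Lemma 5, $F$ and its top form have the same degree in $\mu$, so the same holds for each factor of $F$. As $G$ divides $F/\mu$, its top form is divisible by two of the forms $\mu+j\lambda$ with $1\le j\le k$. One of them has $j\le m-2$, and Theorem 1 applies. ∎

## 4. Poles and zeroes of $E$

### 4.1. Two formulas for Jack polynomials

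Let $P_\tau$ be the monic Jack symmetric function with parameter $1/\kappa$, see [M, VI.10]. Its coefficients are rational in $\kappa$ and regular for $\kappa>0$. Its value $P_\tau(1^n)$ at $p_1=p_2=\dots=n$ is a polynomial in $n$. For an integer $n\ge0$, this value vanishes if $\tau$ has more than $n$ rows, and it is unchanged when a column of length $n$ is added to $\tau$. Set
$$[x]_\tau=\prod_{(i,j)\in\tau}\big(x+j-1-\kappa(i-1)\big),\qquad H_\tau=\prod_{\square\in\tau}\big(\operatorname{arm}\square+1+\kappa\operatorname{leg}\square\big).$$
The binomial formula reads
$$\prod_i(1-w_i)^{-x}=\sum_\tau\frac{[x]_\tau}{H_\tau}P_\tau(w).\tag{4}$$
For $a,b,\kappa>0$, let $\langle\cdot\rangle$ be the average over $[0,1]^n$ for the density proportional to
$$\prod_i w_i^{a-1}(1-w_i)^{b-1}\prod_{i<j}|w_i-w_j|^{2\kappa}.$$
Kadell's formula [Ka] states that, if $\tau$ has at most $n$ rows,
$$\langle P_\tau\rangle=P_\tau(1^n)\,\frac{[a+\kappa(n-1)]_\tau}{[a+b+2\kappa(n-1)]_\tau}.\tag{5}$$

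### 4.2. A formula for $\mathcal E$

Set $h(x)=x^2/2+\rho x$. Introduce variables $\beta,\alpha,q,n$ by
$$\rho=\frac1\beta-\frac\beta2,\quad K=\alpha+q+n\beta,\quad\mu=1-h(\alpha),\quad\nu=h(\alpha)+h(q)-h(K)-1.\tag{6}$$
Then $h(\beta)=1$. Also set
$$\kappa=\beta^2/2,\qquad \zeta=1+q\beta+\kappa(n-1),\qquad\chi_{ij}=j+1+K\beta-(i+1)\kappa .$$
We write $(x)_r=x(x+1)\cdots(x+r-1)$.

**Lemma 6.** *As rational functions of $\beta,\alpha,q,n$, we have*
$$(-1)^m\mathcal E=\sum_{|\tau|\le m}\frac{(-\alpha)_{m-|\tau|}}{(m-|\tau|)!}\cdot\frac{[-\beta]_\tau\,[\zeta]_\tau\,P_\tau(1^n)}{H_\tau\prod_{(i,j)\in\tau}\chi_{ij}}.\tag{7}$$

*Proof.* By Zariski density, we may assume that $n$ is a positive integer, that $\alpha,\beta,q$ are real and greater than $1$, and that $\Delta\neq0$. Put $q_0=\alpha$ and $q_1=\dots=q_n=\beta$. Evaluate symmetric functions at $p_l=\sum_{i=0}^nq_iw_i^l$, and set
$$\Psi=\prod_iw_i^{qq_i}\prod_{i<j}|w_i-w_j|^{q_iq_j}.$$
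With $p_0=\alpha+n\beta$, we have
$$\sum_{i<j}q_iq_j\frac{w_i^{l+1}-w_j^{l+1}}{w_i-w_j}=\frac12\sum_{r=0}^lp_rp_{l-r}-\frac{l+1}2\sum_iq_i^2w_i^l .$$
Comparing with (2), we obtain
$$\Psi\cdot L_lf=\sum_{i=0}^n\big(w_i^{l+1}\partial_{w_i}+(l+1)h(q_i)w_i^l\big)(\Psi f).$$

Integrate over $(w_1,\dots,w_n)\in[0,w_0]^n$. Since $h(\beta)=1$, the terms with $i\ge1$ are total derivatives. There are no boundary terms, because $\Psi$ vanishes on the boundary. For $f\in\Lambda_j$, the integral of $\Psi f$ is homogeneous in $w_0$ of degree
$$j+h(K)-h(\alpha)-h(q)=j-\nu-1 .$$
Hence its normalized value at $w_0=1$ satisfies (3). Thus $v(f)=\langle f\rangle$, with $a=1+q\beta$ and $b=1+\alpha\beta$.

At $w_0=1$ we have $\sum_j(-x)^je_j=(1-x)^\alpha\prod_{i\ge1}(1-xw_i)^\beta$. Formulas (4) and (5) now give (7). ∎

**Lemma 7.** *We have $\deg F\le m(1+\log m)$.*

*Proof.* Set $\Pi=\prod_{ij\le m}\chi_{ij}$. In the factorial ring $\mathbb C[K,\beta^{\pm1},\mu,\nu]$, write $\Pi\mathcal E=G_1/G_2$ in lowest terms. Suppose that $G_2$ has an irreducible factor $G_3$. It divides $\Delta$, which is monic in $K$. So $G_3$ depends only on $K$ and $\beta$, and it has positive degree in $K$.

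By (7), after the substitution (6) the function $\Pi\mathcal E$ belongs to $\mathbb C(\beta)[K,\alpha,q]$. Hence $G_1$, after this substitution, vanishes wherever $G_3$ does. For fixed $K$ and $\beta$, the map $(\alpha,q)\mapsto(\mu,\nu)$ is onto $\mathbb C^2$. So $G_3$ divides $G_1$, a contradiction.

Thus $G_2$ is a unit. Setting $K=k$, we see that $D(\lambda(\beta))$ divides $\Pi$ in $\mathbb C[\beta^{\pm1}]$. Counting zeroes in $\mathbb C^*$ gives $\deg D\le\#\{(i,j):ij\le m\}$. Lemma 5 completes the proof. ∎

### 4.3. The special points

From now on $K=k$ and $\nu=m$. Put $x_1=\alpha+\rho$ and $x_2=q+\rho$. The last equation of (6) defines the surface
$$Y=\{(\beta,x_1,x_2):\ \beta\ne0,\ x_1^2+x_2^2=\Sigma\},\qquad\Sigma=2\rho^2+2k\rho+k^2+2m+2 .$$
It maps to the $(\lambda,\mu)$-plane by
$$\lambda=\tfrac12+\rho,\qquad\mu=1-\tfrac12(x_1^2-\rho^2).$$
Define two functions on $Y$ by
$$S=\frac{6+2k\beta}{\beta^2}-1,\qquad T=\frac{k+2\rho-x_1-x_2}{\beta}.$$
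The function $T$ is the variable $n$ of (6), and $S=s$ means that $\chi_{s,2}=0$. For a positive integer $s$, let $\beta_s$ be the negative root of $\chi_{s,2}$, and let $\lambda_s$ be the corresponding value of $\lambda$.

**Lemma 8.** *Let $1\le s\le k/3$.*

*(i) For each integer $0\le n\le s$, the surface $Y$ has exactly two points with $\beta=\beta_s$ and $T=n$. They are real and satisfy $x_1x_2<0$. The $2s+2$ resulting values of $\mu$ are distinct.*

*(ii) We have $D(\lambda_s)=0$.*

*(iii) The polynomial $F(\lambda_s,\mu)$ is non-zero, and it vanishes at the $2s$ values of $\mu$ with $n<s$.*

*Proof. First step:* Write $\beta_s=-\varepsilon$, so that $k\varepsilon+(s+1)\kappa=3$. It follows that
$$s\varepsilon<1,\qquad s\kappa<\varepsilon/2,\qquad k\varepsilon>2,\qquad\rho<0 .$$
The equation $T=n$ reads $x_1+x_2=\sigma_n$, where $\sigma_n=k-2/\varepsilon+(n+1)\varepsilon$. Thus $0<\sigma_0<\dots<\sigma_s$.

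Take $n=s$. Then $\alpha+q=k+s\varepsilon$, and $h(k+s\varepsilon)=h(k)+2s$. Since $h(\alpha)+h(q)=h(\alpha+q)-\alpha q$, we get $\alpha q=2s-m-1<0$. So there is a real solution with $\alpha<0$. For this solution $x_1<0<x_2$, and therefore $\sigma_s^2<\Sigma$.

For every $0\le n\le s$ we now have $2x_1x_2=\sigma_n^2-\Sigma<0$. There are two real solutions, exchanged by $x_1\leftrightarrow x_2$. They are simple, so with $n$ fixed they extend analytically to $\beta$ near $\beta_s$.

The value of $\mu$ determines successively $x_1^2$, $x_2^2$, the negative number $x_1x_2$, the positive number $\sigma_n$, and $n$. Also $x_1^2\ne x_2^2$. This proves (i).

*Second step:* At $\beta_s$ we have $\chi_{ij}=j-2+(s-i)\kappa$. Among the boxes with $i\le s$, it vanishes only at $(s,2)$.

Fix $n=s$ and let $\beta\to\beta_s$ along the branch with $\alpha<0$. Only partitions with at most $s$ rows contribute to (7). Those containing $(s,2)$ have the form $\tau=(2^s)+\eta$, and for them
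$$[x]_\tau=[x]_{(2^s)}[x+2]_\eta,\qquad H_\tau=H_{(2^s)}H_\eta\,\frac{[3+\kappa(s-1)]_\eta}{[1+\kappa(s-1)]_\eta}.$$
At $\beta_s$, the product of the $\chi_{ij}$ over $\tau\setminus(2^s)$ is $[1+\kappa(s-1)]_\eta$. Moreover $\zeta+2=-\alpha\beta<0$. All factors of $[\zeta]_{(2^s)}$ are negative, and all factors of $[\varepsilon]_{(2^s)}$ are positive.

Set $N=m-2s$. The limit of $\chi_{s,2}E$ is therefore a non-zero multiple of
$$\sum_{\eta}\frac{(-\alpha)_{N-|\eta|}}{(N-|\eta|)!}\cdot\frac{[-\alpha\beta]_\eta}{H_\eta}\cdot P_\eta(1^s)\frac{[2+\varepsilon]_\eta}{[3+\kappa(s-1)]_\eta},\tag{8}$$
where $\eta$ has at most $s$ rows and $|\eta|\le N$.

*Third step:* Apply (5) in $s$ variables with $a=2+\varepsilon-\kappa(s-1)$ and $b=1-\varepsilon$, which are both positive. Together with (4), it shows that (8) is the coefficient of $x^N$ in
$$\Big\langle(1-x)^\alpha\prod_{i=1}^s(1-xw_i)^{\alpha\beta}\Big\rangle=\Big\langle\exp\Big(|\alpha|\sum_{l\ge1}\Big(1-\varepsilon\sum_{i=1}^sw_i^l\Big)\frac{x^l}l\Big)\Big\rangle .$$
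Since $s\varepsilon<1$, all coefficients of this series are positive. Hence $E$ is unbounded along the branch. As $F$ stays bounded, $D(\lambda_s)=0$. This proves (ii).

*Final step:* Since $F$ and $D$ are coprime, $F(\lambda_s,\mu)$ is not the zero polynomial. For $n<s$, no contributing denominator of (7) vanishes at $\beta_s$. So $E$ is bounded along both branches, and $F=DE$ tends to zero. ∎

## 5. Lower bound for the genus

In this section, all constants implied by $\ll$, $\gg$ and $O$ are absolute, except in the proof of Lemma 10, where $m$ is fixed.

### 5.1. Lattice points and genus

**Lemma 9.** *Let $X$ be a smooth projective curve over $\mathbb R$, possibly disconnected, and let $g$ be the sum of the genera of its complex components. Let $S,T$ be real rational functions such that $1,S,T$ are linearly independent on each complex component. Set $r=\deg S+\deg T$. The number of points of $\mathbb Z^2\cap[0,m]^2$ in the image of $X(\mathbb R)$ under $(S,T)$ is*
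$$\ll(g+r)+(g+r)^{1/3}(mr)^{2/3}.$$

*Proof.* The differentials $dS$ and $dT$ have $O(g+r)$ zeroes and poles. So the function $T'=dT/dS$, which is non-constant on each component, has degree $O(g+r)$. Hence $dT'$ also has $O(g+r)$ zeroes and poles.

Remove from $X(\mathbb R)$ the zeroes and poles of these three differentials, and the points where $S$ or $T$ equals $-\frac12$ or $m+\frac12$. Every circle of $X(\mathbb R)$ contains a zero or a pole of $dS$. So $O(g+r)$ open arcs remain. Each is mapped bijectively onto the graph of a monotone, strictly convex or concave function.

Keep the arcs whose image lies in $[-\frac12,m+\frac12]^2$. A value of $S$ is taken at most $\deg S$ times, and similarly for $T$. Hence the images have total length at most $(m+1)r$.

By Jarník's theorem [J], a strictly convex arc of length $\ell$ contains $O(1+\ell^{2/3})$ lattice points. Sum over the arcs using Hölder's inequality, and add the removed points. ∎

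### 5.2. Application to the curve $F=0$

Let $C_i$ be the irreducible components of $F=0$ on which $\lambda$ is not constant. Denote by $g_i$ the genus of $C_i$, by $r_i$ its degree, and by $n_i$ its degree in $\mu$. By Lemmas 5 and 7,
$$\sum r_i\ll m\log m,\qquad\sum n_i\le m.\tag{9}$$

Let $X$ be the smooth projective model of the inverse image of $\bigcup C_i$ in $Y$. It is defined over $\mathbb R$. The part of $X$ over $C_i$ has degree at most $8$ over $C_i$. Its function fields are obtained by adjoining square roots of
$$\rho^2+2,\qquad\rho^2+2-2\mu,\qquad\Sigma-\rho^2-2+2\mu ,$$
which are functions of degree at most $2r_i$ on $C_i$. By the Riemann–Hurwitz formula, the sum of the genera of $X$ is $\ll\sum(g_i+r_i)$. Likewise $\deg S+\deg T\ll\sum r_i$.

The functions $\beta$ and $S$ are non-constant on every component of $X$. Call a component *straight* if $T=aS+b$ on it, for some constants $a,b$.

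**Lemma 10.** *At most nine pairs $(a,b)$ arise from straight components.*

*Proof.* On such a component, $\beta$ has a zero and a pole. At both points $\lambda$ is infinite, so $\mu=O(\rho)$ by Lemma 5. Hence $x_1^2$ and $x_2^2$ are both $\rho^2+O(\rho)$. It follows that
$$\frac{x_1+x_2}\rho=\frac{k+2\rho-\beta(aS+b)}{\rho}$$
tends to $0$ or $\pm2$. Its limit is $2-6a$ at $\beta=0$, and $2+2(b-a)$ at $\beta=\infty$. ∎

**Theorem 3.** *For all sufficiently large $m$, some irreducible component of the curve $F=0$ has genus $\gg m^2/(\log m)^5$.*

*Proof. First step:* Let $m/4\le s\le k/3$. By Lemma 8, we know $2s$ distinct roots of the non-zero polynomial $F(\lambda_s,\mu)$, whose degree is at most $m$. At most $m-2s$ of them are multiple, so at least $4s-m$ are simple.

A simple root gives a smooth real point of some $C_i$. The map from $Y$ to the plane is étale at the corresponding point of Lemma 8, because $x_1x_2\ne0$ and $d\lambda/d\beta=-\beta^{-2}-\frac12\ne0$. We thus obtain a point of $X(\mathbb R)$ at which $(S,T)=(s,n)$.

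Each pair $(s,n)$ arises from at most two roots. So the image of $X(\mathbb R)$ contains at least
$$\frac12\sum_{m/4\le s\le k/3}(4s-m)\gg m^2$$
lattice points of $[0,m]^2$.

*Second step:* By Lemma 10, the straight components account for $O(m)$ of these points. The union of the other components is defined over $\mathbb R$, and Lemma 9 applies to it. With $\mathcal G=\sum(g_i+r_i)$, we get
$$m^2\ll\mathcal G+\mathcal G^{1/3}(m^2\log m)^{2/3}.$$
Hence $\mathcal G\gg m^2/(\log m)^2$. By (9), it follows that $\sum g_i\gg m^2/(\log m)^2$.

*Final step:* The genus formula on $\mathbb P^1\times\mathbb P^1$ gives $g_i\le r_in_i$. Let $g=\max g_i$. By the Cauchy–Schwarz inequality and (9),
$$\sum g_i\le\sqrt g\,\sum\sqrt{r_in_i}\ll\sqrt g\;m\sqrt{\log m}.$$
Therefore $g\gg m^2/(\log m)^5$. ∎

## 6. Conclusion

Theorems 2 and 3 prove assertion (i) of the Theorem in the introduction. Assertion (ii) follows from Theorem 2 and Appendix A. For $m=4$ and for large $m$, denote by $\mathcal C_m$ a component of $\mathfrak z(m,d_m)$ obtained in this way.

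**Corollary 1.** *For these $m$, the set $\mathfrak z(m,d_m)$ is not the closure of a finite union of images of rational maps from affine spaces.*

*Proof.* Otherwise one image would be dense in the component $\mathcal C_m$. By Lüroth's theorem, $\mathcal C_m$ would have genus zero. ∎

The next corollary contrasts with the quadratic weights of Feigin and Fuchs.

**Corollary 2.** *There is $c'>0$ such that, for large $m$, the curve $\mathcal C_m$ has only finitely many points of degree at most $c'm/(\log m)^6$ over $\mathbb Q$.*

*Proof.* Let $f$ be a non-constant function of degree $e$ on $\mathcal C_m$. For a general $a$, the functions $f$ and $\lambda+a\mu$ generate the function field. So the genus is at most $e\deg F$, and Lemma 7 gives $e\gg m/(\log m)^6$.

The curve is defined over a number field. By a theorem of Frey [Fr], a curve over a number field with infinitely many points of degree at most $b$ carries a non-constant function of degree at most $2b$. ∎

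Adapting a term of [IM], call a non-zero equivariant map *primitive* if it is not a sum of composites. A *composite* is obtained by substituting one equivariant map into another and permuting the arguments, neither map being a multiple of the identity.

**Corollary 3.** *At all but finitely many points of $\mathcal C_m$, every non-zero equivariant map of order $d_m$ is primitive.*

*Proof.* Otherwise a non-zero composite of one fixed shape exists at infinitely many points of $\mathcal C_m$. Let its factors have arities $m',m''$ and orders $d',d''$, so that $m'+m''=m+1$ and $d'+d''=d_m$.

If one factor is unary, it is the de Rham differential $\Omega^0\to\Omega^1$ (see [Ki]). Then $\lambda=0$, $\mu=0$ or $\gamma=1$ at infinitely many points. This is impossible, since $\mathcal C_m$ is not a line.

So $m',m''\ge2$. By closedness, the weights of the two factors lie in $\mathfrak z(m',d')$ and $\mathfrak z(m'',d'')$ along all of $\mathcal C_m$. Approach the point at infinity given by Theorem 2. For each factor, all limiting ratios of its weights to $\lambda$ are positive, with at most one exception. Lemma 4 gives
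$$d_m\le\binom{m'}2+\binom{m''}2+2=\binom m2-(m'-1)(m''-1)+2\le\binom m2 ,$$
because $m\ge4$. This is a contradiction. ∎

## Appendix A. Complete expression for $E$ when $m=4$

Set $l=\lambda+1$, $t=2\mu+3\lambda+6$, and
$$K_1=12l^2-6l-1,\qquad K_2=20l^2-18l-9,\qquad K_3=30l^2-27l+4 .$$
The function $E$ is a polynomial of degree four in $t$. We determine it from four values and its leading coefficient.

*Two zeroes.* By Lemma 5, $E$ vanishes for $\mu=0$, that is, for $t=3(l+1)$. Next let $t=-3(l+1)$, which means $\gamma=1$. For general $\lambda$, the construction of Theorem 2 with $\nu=3$ requires no condition, and gives an operator of order $6$ with values in $\Omega^0$. Compose it with the de Rham differential and read the construction backwards. This gives a non-zero solution of (3), with $\nu=4$, which vanishes on $e_4$. So $E=0$ here too.

*Two further values.* Take $n=0$ in (6). Then $\alpha+q=3$, $\alpha q=-5$, and $t=h(q)-h(\alpha)=\pm\sqrt{29}\,l$. At both points, (7) gives $E=\binom\alpha4=\frac{35}{24}$.

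*The leading coefficient.* It equals $w(e_4)$, where $w$ is the limit of $(-2\mu)^{-j}v$ on $\Lambda_j$ as $\mu\to\infty$. Thus $w(1)=1$, $w(L_1f)=w(f)$, and $w(L_nf)=0$ for $n\ge2$. Solving these equations with (2), degree by degree, gives
$$w(p_1)=\frac1{2l},\qquad w(p_2)=\frac{-1}{2lK_1},\qquad w(p_3)=\frac1{4lK_1(4l+1)(l-1)} .$$
With $\vartheta=-w(p_3)/\big(3(2l-1)K_2\big)$, the equations in degree four give
$$w(p_4)=(16l-9)\vartheta,\qquad w(p_3p_1)=-12(5l-2)(l-1)\vartheta,$$
$$24\,w(e_4)=(24l^2-6l-11)\,w(p_3p_1)-24(l-1)\,w(p_4)=\frac{K_3}{l(2l-1)K_1K_2}.$$

Since $29l^2-9(l+1)^2=K_2$, these data yield
$$E=\frac{\big(t^2-9(l+1)^2\big)\big(K_3t^2-l(30l^3+57l^2-24l-35)\big)}{24\,l(2l-1)K_1K_2}.$$
The second factor of the numerator is the equation stated in the introduction. The two roots of $K_3$ lie in $(0,\frac45)$. The cubic has one root in each of $(-3,-2)$, $(-1,0)$ and $(\frac45,1)$. So the sextic $lK_3(30l^3+57l^2-24l-35)$ has distinct roots, and the curve is irreducible of genus two.
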